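\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt} \vspace*{4mm}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\begin{document}

\title{A short proof of Yuster's bounds for\\ perfect sequence covering arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A multiset of permutations of $[n]$ is an {\em $(n,k)$ perfect sequence covering array} if any $k$ symbols appear in each of their $k!$ orders equally often. Yuster proved a polynomial lower bound for the size of such an array, using Wilson's theorem on the ranks of inclusion matrices and a theorem on gaps between primes.

We give a three-paragraph proof of a stronger inequality. Its only tools are that a homogeneous linear system with more unknowns than equations has a nonzero solution, and that squares are nonnegative. The same argument gives the linear lower bound for $k=3$. We also include a short proof of the almost linear upper bound for that case.

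\vspace*{3mm}
\noindent
{\bf AMS subject classifications:} 05B40, 05B30, 05A05\\
{\bf Keywords:} sequence covering array; directed design; rankwise independent permutations
\end{abstract}

\section{Introduction}

Fix integers $2 \le k \le n$. We write $S_{n,k}$ for the set of sequences of $k$ distinct symbols from $[n]=\{1,\ldots,n\}$, so that $S_n=S_{n,n}$ is the set of permutations. A nonempty multiset $X$ of permutations is a {\em perfect sequence covering array}, or a ${\rm PSCA}(n,k)$, if all members of $S_{n,k}$ are subsequences of the same number $\lambda$ of members of $X$. Equivalently, in a uniformly random member of $X$, the relative order of any $k$ given symbols is uniformly distributed. Such an array has $k!\lambda$ members, and $g(n,k)$ denotes the least possible $\lambda$. Taking $X=S_n$ shows that $g(n,k) \le n!/k!$, and deleting a symbol shows that $g(n,k)$ is nondecreasing in $n$.

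If each sequence only has to be covered at least once, then for fixed $k$ a logarithmic number of permutations is enough, as shown by Spencer \cite{spencer}. The main theorem of Yuster \cite[Theorem 1]{yuster} says that perfection costs much more. When $k/2$ is a prime,
\begin{equation}\label{e:1}
g(n,k) \ge \frac{\binom{n}{k/2}-\binom{n}{k/2-1}}{k!} \qquad \mbox{for all } n \ge k\;,
\end{equation}
and for general $k$,
\begin{equation}\label{e:2}
g(n,k) > n^{k/2-o(k)} \qquad \mbox{for } n \gg k\;.
\end{equation}
To prove (\ref{e:1}), he evaluates a Gram matrix, rescales it and reduces it modulo $k/2$, treating $k=4$ separately. He then locates a set inclusion matrix inside it and applies Wilson's rank formula \cite{wilson}. The bound (\ref{e:2}) is deduced from a theorem on prime gaps \cite{BHP}. For $k=3$ he proves that $n/6 \le g(n,3) \le Cn(\log n)^{\log 7}$ \cite[Theorem 2]{yuster}, using a determinant computation and a recursion on affine planes.\footnote{Logarithms are binary throughout.}

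Iurlano \cite{iurlano} observed that these arrays had been studied earlier as {\em $k$-rankwise independent} families. Under the weaker hypothesis of $k$-restricted min-wise independence, lower bounds of order $n^{\lfloor (k-1)/2 \rfloor}$ were proved by Norin \cite{norin}, by Matou\v{s}ek and Stojakovi\'c \cite{MS}, and by Itoh, Takei and Tarui \cite{ITT}. These imply (\ref{e:2}), but miss (\ref{e:1}) by a factor of order $n$. The strongest lower bound known to us is due to Bargachev \cite{bargachev}; see \cite{iurlano}. For even $k$ it reads
\begin{equation}\label{e:3}
k!\,g(n,k) \ge \sum_{i=0}^{k/2} d_i\binom{n}{i}\;,
\end{equation}
where $d_i$ is the number of derangements of $i$ points. (We have not had access to the preprint \cite{bargachev}, so we cannot compare our argument with the one given there.) As for upper bounds, Tarui, Itoh and Takei \cite{TIT} obtained $g(n,3)=O(n\log^2 n)$ from finite geometries, and a later construction of Yuster \cite{yuster-psd} gives $g(n,3) \le n(\log n)^{1+o(1)}$.

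Our contribution is thus a proof rather than a new bound. We prove the following strengthening of (\ref{e:1}) and (\ref{e:2}) without evaluating a single entry of the Gram matrix, without primes, and without quoting any other result.

\begin{theorem}\label{t:1}
Let $4 \le k \le n$ and $t=\lfloor k/2 \rfloor$. Then
$$
g(n,k) > \frac{(t-1)!}{k!}\binom{n}{t}\;.
$$
In particular, for fixed $k$ and $\varepsilon>0$ we have $g(n,k) > n^{\lfloor k/2 \rfloor-\varepsilon}$ for all large $n$.
\end{theorem}

A remark on the exponent in (\ref{e:2}) is needed. It is printed in \cite{yuster} as $k/2-o_k(1)$. The proof there replaces $k/2$ by a prime below it at distance $o(k)$, so we read $o_k(1)$ as a relative error, which gives (\ref{e:2}). Theorem \ref{t:1} cuts the additive error to $\varepsilon$ for even $k$ and to $1/2+\varepsilon$ for odd $k$. An additive error tending to zero along odd $k$ follows neither from our argument nor from that of \cite{yuster}.

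We also recover the second theorem of \cite{yuster}.

\begin{theorem}\label{t:2}
If $n \ge 3$, then $n/6 \le g(n,3) \le 4n\log^2 n$.
\end{theorem}

Both lower bounds come from one lemma, which combines two classical ideas. The first is to average a square over a design. This underlies Rao's bound for orthogonal arrays \cite{rao} and its analogue for spherical designs \cite{DGS}, and related linear algebra was applied to permutations in \cite{ITT,MS,yuster}. It lets us replace the unknown array by all of $S_n$. The second is to use only sequences that end with their smallest term. These are reversed Lyndon words without repeated letters, and the independence property that we need is a small case of Radford's theorem on shuffle algebras \cite{radford}. Once all of $S_n$ is available, it can be checked by writing down one permutation. For the upper bound in Theorem \ref{t:2} we use Yuster's construction, and only shorten its verification and the solution of the recursion.

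Section 2 contains the lemma, the proof of Theorem \ref{t:1}, and a variant that gives (\ref{e:3}). Theorem \ref{t:2} is proved in Section 3, and Section 4 mentions two open problems.

\section{Lower bounds}

Call a sequence of distinct symbols {\em anchored} if its last term is its smallest.

\begin{lemma}\label{l:main}
Let $2 \le t \le k$, and let $K \subseteq S_{n,t}$ be a set of anchored sequences, any two of which together use at most $k$ symbols. Then every ${\rm PSCA}(n,k)$ has more than $|K|$ members.
\end{lemma}
\Proof
For a sequence $\kappa$ and $\pi \in S_n$, let $\chi_\kappa(\pi)$ be $1$ if $\kappa$ is a subsequence of $\pi$, and $0$ otherwise. Suppose that $X$ is a ${\rm PSCA}(n,k)$ with $|X| \le |K|$. As there are more unknowns than equations, we can choose real coefficients, not all zero, such that
$$
F=c+\sum_{\kappa \in K} c_\kappa\chi_\kappa
$$
vanishes on $X$.

Each term in the expansion of $F^2$ is determined by the relative order of some $k$ symbols. That order is uniformly distributed both in $X$ and in $S_n$. So the average of $F^2$ over $S_n$ equals its average over $X$, which is $0$. Hence $F$ vanishes on all of $S_n$.

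The permutation $12\cdots n$ contains no member of $K$, so $c=0$. Among the $\kappa$ with $c_\kappa \neq 0$, take one whose last term $m$ is largest. All terms of $\kappa$ are at least $m$, so we may form the permutation
$$
\pi=(1,2,\ldots,m-1,\ \kappa,\ \mbox{the remaining symbols in any order})\;.
$$
Suppose that $\tau \in K$ is a subsequence of $\pi$ with $c_\tau \neq 0$. Its last term is at most $m$ and is preceded in $\pi$ by a larger symbol, so it equals $m$. The only larger symbols preceding $m$ in $\pi$ are the other $t-1$ terms of $\kappa$, so $\tau=\kappa$. Thus $F(\pi)=c_\kappa \neq 0$, a contradiction.
\qed

\noindent{\bf Proof of Theorem \ref{t:1}.}\ \ Since $2t \le k$, Lemma \ref{l:main} applies to the set of all $(t-1)!\binom{n}{t}$ anchored sequences of length $t$.
\qed

Although it is not needed for Theorems \ref{t:1} and \ref{t:2}, we note that products of the functions $\chi_\kappa$ give Bargachev's bound with little extra work.

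\begin{proposition}\label{p:1}
Let $R$ be a set of bijections of $[n]$, any two of which (not necessarily distinct) together move at most $k$ points. Then every ${\rm PSCA}(n,k)$ has at least $|R|$ members.
\end{proposition}
\Proof
Write the cycles of $\rho \in R$, fixed points included, as anchored sequences $\rho_1,\rho_2,\ldots$ in increasing order of their last terms. The function $h_\rho=\prod_i\chi_{\rho_i}$ is determined by the relative order of the points that $\rho$ moves. If a ${\rm PSCA}(n,k)$ has fewer than $|R|$ members, then some $F=\sum_{\rho \in R}c_\rho h_\rho$, with real coefficients not all zero, vanishes on it. Averaging $F^2$ as before shows that $F$ vanishes on $S_n$.

Among the $\rho$ with $c_\rho \neq 0$, take one whose list of lengths $(|\rho_1|,|\rho_2|,\ldots)$ is lexicographically smallest. Let $\pi \in S_n$ be the concatenation $\rho_1\rho_2\cdots$, so that $h_\rho(\pi)=1$. Suppose that $h_\tau(\pi)=1$ for some $\tau \neq \rho$ in $R$, and let $i$ be the first index with $\tau_i \neq \rho_i$. Both $\tau_i$ and $\rho_i$ avoid the symbols of $\rho_1,\ldots,\rho_{i-1}$, and both end with the smallest remaining symbol. Since $\tau_i$ is a subsequence of $\pi$, it is a proper subsequence of $\rho_i$. Hence $c_\tau=0$ by the choice of $\rho$. Thus $F(\pi)=c_\rho \neq 0$, a contradiction.
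\qed

For $k=2t$, the bijections that move at most $t$ points give (\ref{e:3}). For $k=2t+1$, those that move at most $t$ points of $[n-1]$ give
$$
k!\,g(n,k) \ge \sum_{i=0}^{t}d_i\binom{n}{i}+d_{t+1}\binom{n-1}{t}\;.
$$

\section{The case $k=3$}

We split Theorem \ref{t:2} into a lower bound, a recursion, and the solution of that recursion.

\begin{lemma}\label{l:31}
If $n \ge 3$, then $g(n,3) \ge n/6$.
\end{lemma}
\Proof
Any two of the $n-1$ anchored sequences $(2,1),(3,1),\ldots,(n,1)$ together use at most three symbols. By Lemma \ref{l:main}, $6g(n,3) \ge n$.
\qed

The construction in the next lemma is the one from \cite{yuster}.

\begin{lemma}\label{l:32}
If $q \ge 3$ is a prime power, then $g(q^2,3) \le 2(q+1)g(q,3)$.
\end{lemma}
\Proof
Let $X$ be a ${\rm PSCA}(q,3)$, and take the points of the plane ${\mathbb F}_q^2$ as symbols. For each of the $q+1$ directions, label its $q$ parallel lines by $[q]$. Label the points of each line by $[q]$ as well. Choose a direction, a member $\sigma \in X$ and a coin toss, uniformly and independently. List the lines of the chosen direction one after another in the order $\sigma$. Within each line, list the points in the order $\sigma$ if the coin shows heads, and in the reverse order otherwise. The outcomes form a multiset of $2(q+1)|X|$ permutations. It suffices to show that any three distinct points $a,b,c$ appear in this order with probability $1/6$.

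Condition on the direction. If the three points lie on one of its lines, or on three different ones, then the probability is $1/6$ because $X$ is perfect. This covers every direction unless $a,b,c$ form a triangle, in which case the three directions of its sides remain. In the direction of $ac$ the probability is $0$. In the direction of $ab$, the line $ab$ precedes the line through $c$ for half of the members of $X$, and then exactly one side of the coin puts $a$ before $b$. So the probability is $1/4$, and the same holds in the direction of $bc$. The average of $0$, $1/4$ and $1/4$ is again $1/6$.
\qed

\begin{lemma}\label{l:33}
If $n \ge 3$, then $g(n,3) \le 4n\log^2 n$.
\end{lemma}
\Proof
We show by induction that $g(2^r,3) \le 2(r-1)^2(2^r-2)$ for $r \ge 2$. For $r=2$ this is the trivial bound $g(4,3) \le 4!/3!$. For $r \ge 3$, put $s=\lceil r/2 \rceil$ and $q=2^s$, so that $2 \le s<r$ and $r \le 2s \le r+1$. By monotonicity, Lemma \ref{l:32} and the induction hypothesis,
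$$
g(2^r,3) \le 2(q+1)g(q,3) \le (2s-2)^2(q^2-q-2) \le (r-1)^2(2^{r+1}-4)\;,
$$
as claimed. Given $n$, take $r=\lceil \log n \rceil$ and use $n \le 2^r<2n$ and $r-1<\log n$.
\qed

\section{Open problems}

Kuperberg, Lovett and Peled \cite{KLP} proved that $g(n,k) \le n^{O(k)}$, and Harvey and Sahami \cite{HS} gave an explicit construction of this size. We do not know whether the exponent $\lfloor k/2 \rfloor$ in Theorem \ref{t:1} is best possible for any $k \ge 4$. In particular, can it be raised towards $k/2$ for large odd $k$? Theorem \ref{t:2} shows that it cannot be raised at all for $k=3$.

As far as we know, the order of magnitude of $g(n,3)$, asked for in \cite{yuster}, is also still open. It lies between $n$ and $n(\log n)^{1+o(1)}$.

\begin{thebibliography}{99}

\bibitem{BHP}
R.~Baker, G.~Harman, and J.~Pintz.
\newblock The difference between consecutive primes, {II}.
\newblock {\em Proceedings of the London Mathematical Society}, 83(3):532--562, 2001.

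\bibitem{bargachev}
V.~Bargachev.
\newblock An improved lower bound on the size of $k$-rankwise independent families of permutations.
\newblock Preprint, St.~Petersburg Department of the Steklov Institute of Mathematics, 2006.

\bibitem{DGS}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel.
\newblock Spherical codes and designs.
\newblock {\em Geometriae Dedicata}, 6:363--388, 1977.

\bibitem{HS}
N.~Harvey and A.~Sahami.
\newblock Explicit and near-optimal construction of $t$-rankwise independent permutations.
\newblock In {\em APPROX/RANDOM 2024}, LIPIcs 317, pages 67:1--67:12, 2024.

\bibitem{ITT}
T.~Itoh, Y.~Takei, and J.~Tarui.
\newblock On the sample size of $k$-restricted min-wise independent permutations and other $k$-wise distributions.
\newblock In {\em Proceedings of the 35th ACM Symposium on Theory of Computing}, pages 710--719, 2003.

\bibitem{iurlano}
E.~Iurlano.
\newblock Growth of the perfect sequence covering array number.
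\newblock {\em Designs, Codes and Cryptography}, 91(4):1487--1494, 2023.

\bibitem{KLP}
G.~Kuperberg, S.~Lovett, and R.~Peled.
\newblock Probabilistic existence of regular combinatorial structures.
\newblock {\em Geometric and Functional Analysis}, 27:919--972, 2017.

\bibitem{MS}
J.~Matou\v{s}ek and M.~Stojakovi\'c.
\newblock On restricted min-wise independence of permutations.
\newblock {\em Random Structures \& Algorithms}, 23(4):397--408, 2003.

\bibitem{norin}
S.~A. Norin.
\newblock A polynomial lower bound for the size of any $k$-min-wise independent set of permutations.
\newblock {\em Journal of Mathematical Sciences}, 118(2):4994--5000, 2003.

\bibitem{radford}
D.~E. Radford.
\newblock A natural ring basis for the shuffle algebra and an application to group schemes.
\newblock {\em Journal of Algebra}, 58:432--454, 1979.

\bibitem{rao}
C.~R. Rao.
\newblock Factorial experiments derivable from combinatorial arrangements of arrays.
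\newblock {\em Supplement to the Journal of the Royal Statistical Society}, 9:128--139, 1947.

\bibitem{spencer}
J.~Spencer.
\newblock Minimal scrambling sets of simple orders.
\newblock {\em Acta Mathematica Hungarica}, 22(3-4):349--353, 1972.

\bibitem{TIT}
J.~Tarui, T.~Itoh, and Y.~Takei.
\newblock A nearly linear size 4-min-wise independent permutation family by finite geometries.
\newblock In {\em RANDOM-APPROX 2003}, Lecture Notes in Computer Science 2764, pages 396--408, 2003.

\bibitem{wilson}
R.~M. Wilson.
\newblock A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets.
\newblock {\em European Journal of Combinatorics}, 11(6):609--615, 1990.

\bibitem{yuster}
R.~Yuster.
\newblock Perfect sequence covering arrays.
\newblock {\em Designs, Codes and Cryptography}, 88(3):585--593, 2020. arXiv:2002.08914.

\bibitem{yuster-psd}
R.~Yuster.
\newblock Perfect and nearly perfect separation dimension of complete and random graphs.
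\newblock arXiv:2108.13662, 2021.

\end{thebibliography}

\end{document}
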